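\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ad}{Ad}
\newcommand*{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\cK}{\mathscr K}
\newcommand*{\cO}{\mathscr O}
\newcommand*{\ess}{\mathrm{ess}}
\newcommand*{\tp}{\mathrm{top}}
\newcommand*{\eps}{\varepsilon}

\begin{document}
\title[Factorization in Fr\'echet algebras]
{Cohen factorization in Fr\'echet algebras\\ without uniform boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

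\begin{abstract}
Let $A$ be a complete metrizable topological algebra with a bounded left
approximate identity. The known extensions of Cohen's factorization theorem
to such algebras assume that the approximate identity is uniformly bounded.
We determine what remains true without this assumption. Every element of $A$
is a sum of two products, and the same holds, with fixed left factors, for
compact subsets of essential $A$-modules. No convexity is needed, and a locally
bounded approximate identity is enough. If $A$ is locally $m$-convex, then one
product suffices. In general it does not: we construct a commutative,
semisimple Fr\'echet algebra with a bounded approximate identity in which some
element is not a product. As applications, we remove uniform boundedness and
convexity from Dixon's theorem on the continuity of positive functionals and
from Wodzicki's $H$-unitality theorem, and we prove the generalized Karoubi
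conjecture for every Fr\'echet algebra with a one-sided bounded approximate
identity.
\end{abstract}
\maketitle

\section{Introduction}

In 1959 P.~J.~Cohen \cite{Cohen} discovered that in a Banach algebra with a
bounded left approximate identity (a left b.a.i.) every element is a product.
The result was extended to modules by Hewitt \cite{Hewitt} and by Curtis and
Fig\`a-Talamanca \cite{CFT}, and to null sequences by Varopoulos \cite{Var}
and Johnson \cite{Johnson}; see \cite{DW} for the history. It is now usually
stated as follows.

\begin{theorem}[Cohen, Hewitt, and others]
\label{thm:Cohen}
Let $A$ be a Banach algebra with a left b.a.i., let $X$ be a left Banach
$A$-module, and let $X_\ess$ be the closed linear span of $A\cdot X$. Then
\begin{itemize}
\item[{\upshape (i)}] every $x\in X_\ess$ has the form $x=ay$ with $a\in A$ and
$y\in\overline{Ax}$;
\item[{\upshape (ii)}] every null sequence in $X_\ess$ has the form $(ay_n)$ with
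$a\in A$ and $y_n\to 0$.
\end{itemize}
\end{theorem}

This theorem turns an analytic hypothesis into an algebraic conclusion.
It underlies the automatic continuity of positive functionals \cite{Var}
and of multipliers \cite{Johnson}, as well as excision in the cyclic homology
and the algebraic $K$-theory of $C^*$-algebras \cite{Wod,SW}.

Extensions beyond Banach algebras have been studied since the 1960s. They use a
hypothesis stronger than boundedness. An approximate identity $(e_\alpha)$ is
{\em uniformly bounded} if, for some $r>0$, the set of all powers
$(e_\alpha/r)^n$, $n\ge 1$, is bounded. In the next statement, and throughout
the paper, Fr\'echet algebras are not assumed to be locally $m$-convex.

\begin{theorem}[Craw, Dixon]
\label{thm:Craw}
In a Fr\'echet algebra with a uniformly bounded left approximate identity,
every element is a product.
\end{theorem}

Craw \cite{Craw} treated the locally $m$-convex case; module versions are due
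to Summers \cite{Summers} and Voigt \cite{Voigt}. Dixon \cite{Dixon} removed
$m$-convexity and deduced Varopoulos's theorem on positive functionals for
Fr\'echet $*$-algebras with a uniformly bounded approximate identity.
Ansari-Piri \cite{AP} weakened local convexity to a condition called
fundamentality, again keeping uniform boundedness.

The restriction was inherited by $K$-theory. Let $\cK$ be the algebra of compact
operators on $\ell^2$, and let $\Ptens$ denote the completed projective tensor
product. For unital Banach algebras, part (ii) of the next theorem was
conjectured by Karoubi \cite{Karoubi}. The theorem was obtained in
\cite{Wod,Wod_ECM} and \cite[Theorems 8.3.1 and 8.3.3]{CT}; the terms are
explained in Section~\ref{sect:K}.

\begin{theorem}[Wodzicki; Corti\~nas, Thom]
\label{thm:WCT}
Let $A$ be a Fr\'echet algebra whose topology is given by submultiplicative
seminorms $p_1,p_2,\ldots$, and suppose that $A$ has a one-sided approximate
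identity $(e_\alpha)$ with $\sup_{n,\alpha}p_n(e_\alpha)<\infty$. Then
\begin{itemize}
\item[{\upshape (i)}] $A$ is $H$-unital;
\item[{\upshape (ii)}] the map $K_n(A\Ptens\cK)\to K_n^\tp(A\Ptens\cK)$ is an
isomorphism for all $n\in\Z$.
\end{itemize}
\end{theorem}

These results leave open whether Cohen's theorem holds for Fr\'echet algebras
under its original hypothesis, that of a bounded approximate identity. To our
knowledge this has not been decided, even for locally $m$-convex algebras.
Our purpose is to settle the question. The answer has three parts.
\begin{itemize}
\item In every complete metrizable algebra with a left b.a.i., each element is
a {\em sum of two products} (Theorem~\ref{thm:two}).
\item If the algebra is locally $m$-convex, then {\em one product suffices}
(Theorem~\ref{thm:one}).
\item For general Fr\'echet algebras, {\em one product does not suffice}
(Theorem~\ref{thm:counter}).
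\end{itemize}
The two positive results hold for compact subsets of modules, and they need
only a locally bounded approximate identity in the sense of Pirkovskii
\cite{Pir}. Two products turn out to be enough for all the applications
mentioned above.

The obstacle is a shortage of invertible elements. Cohen writes
$x=g_k(g_k^{-1}x)$, where the $g_k$ are invertible in the unitization $A_+$
and converge to an element of $A$. The inverses come from geometric series,
and uniform boundedness is what makes those series converge. Without it,
no functional calculus is available in general.

We therefore run Cohen's iteration in $GL_2(A_+)$. If $N$ is a scalar matrix
with $N^2=0$, then $I+(1-e)N$ is invertible for every $e\in A$, for purely
algebraic reasons. This is the device by which elementary matrices are lifted
in algebraic $K$-theory. The scalar part of a product of such matrices has
determinant $1$, so it cannot tend to zero. Its {\em first row}, however, can
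tend to zero as fast as we wish, and only the first row enters the factorization.

Here is the plan. Section~\ref{sect:prelim} fixes the terminology.
In Section~\ref{sect:lbai} we transfer locally bounded approximate identities
to modules and tensor products. The main theorem is proved in
Section~\ref{sect:two}, and its one-product form for locally $m$-convex algebras
in Section~\ref{sect:one}. Section~\ref{sect:auto} extends the continuity theorems
of Johnson and Varopoulos to complete metrizable algebras.
In Section~\ref{sect:K} we prove Theorem~\ref{thm:WCT} without $m$-convexity
and without uniform boundedness. The counterexample occupies
Section~\ref{sect:counter}.

Some related work should be mentioned. Finite sums of products occur in the
theorem of Dixmier and Malliavin \cite{DM} on smooth vectors, whose proof uses
Fourier analysis. Inassaridze and Kandelaki \cite{IK} study excision and a smooth
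form of Karoubi's conjecture for Fr\'echet algebras that need not be locally
$m$-convex. They rely on the triple factorization property of \cite{SW}, and
their result, as recorded in \cite[Theorem 2.9]{Ina}, assumes a ``properly
uniformly bounded'' approximate identity. Our counterexample shows that triple
factorization cannot cover all Fr\'echet algebras with a b.a.i.;
see Remark~\ref{rem:TF}.

\section{Preliminaries}
\label{sect:prelim}

All topological vector spaces are complex. An {\em $F$-space} is a complete
metrizable topological vector space, and a {\em Fr\'echet space} is a locally
convex $F$-space. The topology of an $F$-space is given by a complete invariant
metric $\rho(x-y)$, where the {\em $F$-norm} $\rho$ is subadditive and satisfies
$\rho(\lambda x)\le\rho(x)$ for $|\lambda|\le 1$. In particular, $\sum x_k$
converges whenever $\sum\rho(x_k)<\infty$. The open balanced sets containing
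$0$ form a base of $0$-neighborhoods.

An {\em $F$-algebra} is an associative algebra which is an $F$-space and whose
product is jointly continuous. A {\em left $F$-module} over it is a left module
which is an $F$-space and for which the action is jointly continuous. In the
locally convex case we speak of {\em Fr\'echet algebras} and {\em Fr\'echet
modules}. (Our Fr\'echet algebras are also known as $B_0$-algebras.)
A Fr\'echet algebra is {\em locally $m$-convex} if its topology is given by
seminorms $p$ with $p(ab)\le p(a)p(b)$.

The unitization $A_+=\CC 1\oplus A$ of an $F$-algebra $A$ is an $F$-algebra,
and every left $F$-module $X$ over $A$ is one over $A_+$. The {\em scalar part}
of $\lambda 1+a\in A_+$ is $\lambda$. Taking scalar parts is a continuous
homomorphism, which we also apply entrywise to matrices. The {\em essential part}
$X_\ess$ of $X$ is the closed linear span of $\{ax: a\in A,\ x\in X\}$.

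A {\em left b.a.i.} in $A$ is a bounded net $(e_\alpha)$ with $e_\alpha a\to a$
for all $a\in A$. We use the following weaker notion.

\begin{definition}[Pirkovskii {\cite[Definition 6.1]{Pir}}]
\label{def:lbai}
A topological algebra $A$ {\em has a left locally b.a.i.} if to every
$0$-neighborhood $U\subset A$ there corresponds a constant $C>0$ with the
following property: given a finite set $F\subset A$, one can find $e\in CU$
such that $(1-e)F\subset U$.
\end{definition}

If $(e_\alpha)$ is a left b.a.i., then any $C$ with $\{e_\alpha\}\subset CU$ has
this property. The converse implication fails even for commutative locally
$m$-convex Fr\'echet algebras \cite[Section 10]{Pir}. It is enough to check
Definition~\ref{def:lbai} for $U$ in a base of $0$-neighborhoods. Applying it to
$\eps^{-1}F$, we can obtain $(1-e)F\subset\eps U$ for any $\eps>0$ without
changing $C$. Note also that the modules $A$ and $A^{\oplus n}$ coincide with
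their essential parts.

Each definition and result below has a right-handed version, obtained by passing
to the opposite algebra. ``One-sided'' means left or right.

\section{Locally bounded approximate identities in modules\\ and tensor products}
\label{sect:lbai}

The point of the next lemma is that its constant does not depend on the sets
to be approximated or on the accuracy $\eps$.

\begin{lemma}
\label{lemma:module}
Let $A$ be an $F$-algebra with a left locally b.a.i., and let $X$ be a left
$F$-module over $A$.
\begin{itemize}
\item[{\upshape (i)}] The set $\{ax : a\in A,\ x\in X\}$ is dense in $X_\ess$.
\item[{\upshape (ii)}] For all $0$-neighborhoods $U\subset A$ and $V\subset X$
there is a constant $C\ge 1$ with the following property. Given a finite set
$F\subset A$, a compact set $K\subset X_\ess$, and $\eps>0$, there is $e\in CU$
such that
\[
(1-e)F\subset\eps U\quad\text{and}\quad (1-e)K\subset\eps V.
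\]
\item[{\upshape (iii)}] $\overline{A_+x}=\overline{Ax}$ for every $x\in X_\ess$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $w=\sum_{i=1}^m a_ix_i$, and let $V\subset X$ be a $0$-neighborhood.
Choose a $0$-neighborhood $U\subset A$ with $Ux_1+\dots+Ux_m\subset V$, and then
$e\in A$ with $(1-e)a_i\in U$ for all $i$. We get $w-ew\in V$. So every finite
sum of products lies in the closure of the set of products.

(ii) Replacing $F$ and $K$ by $\eps^{-1}F$ and $\eps^{-1}K$, we may assume that
$\eps=1$. Choose open balanced $0$-neighborhoods $V_1\subset X$,
$V_2\subset V_1$, and $U_1\subset U$ such that
\[
V_1+V_1+V_1\subset V,\qquad U_1V_2\subset V_1.
\]
Let $C$ correspond to $U_1$ as in Definition~\ref{def:lbai}. As $U_1$ is
balanced, we may take $C\ge 1$.

Now let $F$ and $K$ be given. By (i), finitely many sets of the form
$a_jx_j+C^{-1}V_2$, $1\le j\le m$, cover $K$. After multiplying $x_j$ by a small
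scalar and $a_j$ by its inverse, we may assume that $x_j\in V_2$.
Take $e\in CU_1$ with
\[
(1-e)\bigl(F\cup\{a_1,\ldots,a_m\}\bigr)\subset U_1.
\]
Every $x\in K$ is of the form $a_jx_j+w$ with $w\in C^{-1}V_2$, and then
\[
(1-e)x=\bigl((1-e)a_j\bigr)x_j+w-ew\in U_1V_2+V_2+U_1V_2\subset V.
\]

(iii) By (ii) with $K=\{x\}$, we have $x\in\overline{Ax}$.
\end{proof}

The second lemma is needed only in Section~\ref{sect:K}.

\begin{lemma}
\label{lemma:tensor}
Let $A$ be a Fr\'echet algebra with a left locally b.a.i., and let $D$ be a
$C^*$-algebra. Then the Fr\'echet algebra $A\Ptens D$ has a left locally b.a.i.
\end{lemma}
\begin{proof}
For a continuous seminorm $p$ on $A$, let $\hat p$ be the projective tensor
product of $p$ and the norm of $D$. The sets $\{\hat p\le 1\}$ form a base of
$0$-neighborhoods in $A\Ptens D$. Fix $p$, and choose a continuous seminorm
$q\ge p$ with $p(ab)\le q(a)q(b)$. Then $\hat p(uv)\le\hat q(u)\hat q(v)$.
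Let $C$ correspond to $\{q\le 1\}$ as in Definition~\ref{def:lbai}.

Let $F\subset A\Ptens D$ be finite. Write each $u\in F$ as
$u=\sum_i a_i\otimes d_i+w$, where the sum is finite and
$(1+C)\hat q(w)\le 1/2$. Given $\eps>0$, choose $e\in A$ and $f\in D$ such that
\[
q(e)\le C,\quad \|f\|\le 1,\quad q(a_i-ea_i)\le\eps,\quad \|d_i-fd_i\|\le\eps
\]
for all the $a_i$ and $d_i$ that occur. Then $\hat p(e\otimes f)\le C$.
The identity
\[
a\otimes d-ea\otimes fd=(a-ea)\otimes fd+a\otimes(d-fd)
\]
gives
\[
\hat p\bigl(u-(e\otimes f)u\bigr)\le\eps\sum_i\bigl(\|d_i\|+p(a_i)\bigr)+\tfrac12.
\]
For small $\eps$ this is at most $1$ for all $u\in F$.
\end{proof}

\section{Sums of two products}
\label{sect:two}

We first show that the first row of a product of unipotent matrices can be
prescribed almost arbitrarily.

\begin{lemma}
\label{lemma:rows}
Let $r_0=(1,0),r_1,r_2,\ldots$ be row vectors in $\CC^2$ such that $r_{k-1}$ and
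$r_k$ are linearly independent for every $k\ge 1$. Then there are matrices
$s_k\in GL_2(\CC)$ and $N_k\in M_2(\CC)$ such that $s_0=I$, the first row of
$s_k$ is $r_k$, and
\[
N_k^2=0,\qquad s_k=(I+N_k)s_{k-1}\qquad (k\ge 1).
\]
\end{lemma}
\begin{proof}
Suppose that $s_{k-1}$ has been found. By linear independence, there is a column
vector $\xi$ with $r_{k-1}\xi=r_k\xi=1$. The matrix $T=\xi(r_k-r_{k-1})$
satisfies $T^2=0$ and $r_{k-1}(I+T)=r_k$. Put $s_k=s_{k-1}(I+T)$ and
$N_k=s_{k-1}Ts_{k-1}^{-1}$.
\end{proof}

\begin{theorem}
\label{thm:two}
Let $A$ be an $F$-algebra with a left locally b.a.i., and let $X$ be a left
$F$-module over $A$. Let $K\subset X_\ess$ be compact, and let $V\subset X$ be a
$0$-neighborhood. Then there are $a,b\in A$ and continuous maps
$y,z\colon K\to X$ such that, for all $x\in K$,
\begin{itemize}
\item[{\upshape (i)}] $x=a\,y(x)+b\,z(x)$;
\item[{\upshape (ii)}] $y(x),z(x)\in\overline{Ax}$;
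\item[{\upshape (iii)}] $y(x)-x\in V$ and $z(x)\in V$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\rho$ and $\tau$ be $F$-norms on $A$ and $X$, respectively. Fix $\eta>0$
with $\{\tau\le\eta\}\subset V$.

\smallskip
{\em Step 1: the scalar data.}
For each $k\ge 1$ choose balanced $0$-neighborhoods $U_k\subset A$,
$W_k\subset A_+$, and $V_k\subset X$ such that
\begin{equation}
\label{nbhds}
\rho(u)\le 2^{-k}\quad (u\in U_k),\qquad
\tau(wv)\le 2^{-k}\eta\quad (w\in W_k,\ v\in V_k).
\end{equation}
Let $C_k\ge 1$ be the constant given by Lemma~\ref{lemma:module}\,(ii) for
$U_k$ and $V_k$. Put $\delta_0=1$ and $\delta_k=2^{-k}(C_kC_{k+1})^{-1}$ for
$k\ge 1$, and let
\[
r_k=(\delta_k,0)\quad\text{for even $k$},\qquad
r_k=(0,\delta_k)\quad\text{for odd $k$}.
\]
Then $r_k\to 0$, and for $k\ge 2$ both entries of $r_{k-1}-r_k$ have modulus at
most $C_k^{-1}$. Take $s_k$ and $N_k$ from Lemma~\ref{lemma:rows}. All these
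data remain fixed from now on.

\smallskip
{\em Step 2: the iteration.}
We shall choose $e_k\in C_kU_k$ recursively and put
\[
g_0=I,\qquad g_k=\bigl(I+(1-e_k)N_k\bigr)g_{k-1}\in M_2(A_+).
\]
Since $N_k$ has scalar entries and $N_k^2=0$, the matrix $g_k$ is invertible
for any choice of the elements $e_k$, and
\begin{equation}
\label{inverse}
g_k^{-1}=g_{k-1}^{-1}\bigl(I-N_k(1-e_k)\bigr).
\end{equation}
The scalar part of $g_k$ is $s_k$, so $g_k=s_k+h_k$ with $h_k\in M_2(A)$.
From $N_ks_{k-1}=s_k-s_{k-1}$ we obtain
\begin{equation}
\label{increment}
h_k-h_{k-1}=e_k(s_{k-1}-s_k)+(1-e_k)N_kh_{k-1}.
\end{equation}

Suppose that $e_1,\ldots,e_{k-1}$ have been chosen. Let $F_k\subset A$ be the set
of entries of $N_kh_{k-1}$, and let $d_{k1},d_{k2}\in A_+$ be the entries of the
first column of $g_{k-1}^{-1}N_k$. Pick $\eps_k\in(0,1]$ with
$\eps_kd_{k1},\eps_kd_{k2}\in W_k$. By the choice of $C_k$, there is
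$e_k\in C_kU_k$ such that
\begin{equation}
\label{choice}
(1-e_k)F_k\subset U_k,\qquad (1-e_k)K\subset\eps_kV_k.
\end{equation}
This completes the recursion.

\smallskip
{\em Step 3: the left factors.}
Let $(a_k,b_k)$ be the first row of $h_k$. For $k\ge 2$, both entries of
$e_k(r_{k-1}-r_k)$ lie in $U_k$. So \eqref{increment} and \eqref{choice} show that
\[
a_k-a_{k-1}\in U_k+U_k,\qquad b_k-b_{k-1}\in U_k+U_k\qquad (k\ge 2).
\]
By \eqref{nbhds}, the limits $a=\lim a_k$ and $b=\lim b_k$ exist in $A$.
The first row of $g_k$ is $r_k+(a_k,b_k)$, and it converges to $(a,b)$ as well.

\smallskip
{\em Step 4: the right factors.}
Define continuous maps $y_k,z_k\colon K\to X$ by
\[
\begin{pmatrix} y_k(x)\\ z_k(x)\end{pmatrix}
=g_k^{-1}\begin{pmatrix} x\\ 0\end{pmatrix}.
\]
Thus $y_0(x)=x$, $z_0(x)=0$, and $y_k(x),z_k(x)\in A_+x$. By \eqref{inverse},
\begin{align*}
y_k(x)-y_{k-1}(x)&=-d_{k1}(1-e_k)x,\\
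z_k(x)-z_{k-1}(x)&=-d_{k2}(1-e_k)x.
\end{align*}
By \eqref{choice}, both differences lie in $W_kV_k$, so their $F$-norms are at
most $2^{-k}\eta$. Hence $y_k$ and $z_k$ converge uniformly on $K$ to continuous
maps $y$ and $z$ satisfying (iii). Lemma~\ref{lemma:module}\,(iii) gives (ii).
Finally, the first row of $g_k$ times the column with entries $y_k(x),z_k(x)$
equals $x$ for every $k$. Letting $k\to\infty$, we obtain (i).
\end{proof}

\begin{corollary}
\label{cor:null}
Let $A$ and $X$ be as in Theorem~\ref{thm:two}.
\begin{itemize}
\item[{\upshape (i)}] $X_\ess=\{ay+bz : a,b\in A,\ y,z\in X\}$. In particular,
every element of $A$ is a sum of two products.
\item[{\upshape (ii)}] If $x_n\to 0$ in $X_\ess$, then $x_n=ay_n+bz_n$ for some
$a,b\in A$ and some null sequences $(y_n)$, $(z_n)$ in $X_\ess$.
\end{itemize}
\end{corollary}
\begin{proof}
For (i), let $K$ be a point. For (ii), let $K=\{x_n : n\ge 1\}\cup\{0\}$.
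The maps $y$ and $z$ are continuous, and they vanish at $0$ by
Theorem~\ref{thm:two}\,(ii).
\end{proof}

\begin{remark}
Some boundedness assumption is necessary. The algebra $\ell^1$ with the
pointwise product has an approximate identity, but every finite sum of products
lies in $\ell^{1/2}$.
\end{remark}

\section{Locally $m$-convex Fr\'echet algebras}
\label{sect:one}

In a locally $m$-convex Fr\'echet algebra the exponential series always
converges, so invertible elements can be found without passing to matrices.
For Banach algebras, the use of exponentials in Cohen's argument is due to
Sinclair \cite{Sinclair}. Here the bounds for the approximate identity may grow
with the seminorm, and we compensate by moving through the seminorms slowly.

\begin{theorem}
\label{thm:one}
Let $A$ be a locally $m$-convex Fr\'echet algebra with a left locally b.a.i.,
and let $X$ be a left Fr\'echet $A$-module. Let $K\subset X_\ess$ be compact, and
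let $V\subset X$ be a $0$-neighborhood. Then there are $a\in A$ and a continuous
map $y\colon K\to X$ such that
\[
x=a\,y(x),\qquad y(x)\in\overline{Ax},\qquad y(x)-x\in V\qquad (x\in K).
\]
In particular, both conclusions of Theorem~\ref{thm:Cohen} hold for $A$ and $X$.
\end{theorem}
\begin{proof}
Let $q_1\le q_2\le\cdots$ be seminorms defining the topology of $X$, with
$\{q_1\le 1\}\subset V$. By joint continuity, there are submultiplicative
seminorms $p_1\le p_2\le\cdots$ defining the topology of $A$, and continuous
seminorms $q_n'\ge q_n$ on $X$, such that
\begin{equation}
\label{action}
q_n(cx)\le p_n(c)\,q_n'(x)\qquad (c\in A,\ x\in X).
\end{equation}
Extend $p_n$ to $A_+$ by $p_n(\lambda 1+c)=|\lambda|+p_n(c)$. The extension is
submultiplicative, and \eqref{action} then holds for $c\in A_+$.

Let $C_n$ be the constant given by Lemma~\ref{lemma:module}\,(ii) for the
neighborhoods $\{c\in A: p_n(c)\le 1\}$ and $\{q_n'\le 1\}$, and put
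$M_n=\exp(1+C_n)$. For $k\ge 1$, let $n(k)$ be the largest $n\le k$ such that
$M_1,\ldots,M_n\le 2^kM_1$. Then $n(k)$ is nondecreasing and tends to infinity.
With $\lambda_k=\exp(-k)$ we have
\begin{equation}
\label{slow}
\sum_{k\ge 1}\lambda_{k-1}M_{n(k)}<\infty.
\end{equation}

We choose $e_k\in A$ recursively and define invertible elements of $A_+$ by
\[
u_k=\exp(e_k-1),\qquad g_0=1,\qquad g_k=u_kg_{k-1}.
\]
Then $g_k=\lambda_k1+h_k$ with $h_k\in A$. At step $k$, write $n=n(k)$ and use
Lemma~\ref{lemma:module}\,(ii) to find $e_k$ such that $p_n(e_k)\le C_n$ and
\begin{gather*}
M_n\,p_n\bigl((1-e_k)h_{k-1}\bigr)\le 2^{-k},\\
M_n\,p_n(g_{k-1}^{-1})\,q_n'\bigl((1-e_k)x\bigr)\le 2^{-k}\qquad (x\in K).
\end{gather*}

Let $\varphi(\zeta)=\sum_{j\ge 0}\zeta^j/(j+1)!$. Then
\[
u_k-1=-\varphi(e_k-1)(1-e_k),\qquad u_k^{-1}-1=\varphi(1-e_k)(1-e_k).
\]
As $p_n(1-e_k)\le 1+C_n$, the numbers $p_n(\varphi(\pm(1-e_k)))$ and
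$p_n(u_k-1)$ do not exceed $M_n$. Therefore, still with $n=n(k)$,
\[
p_n(g_k-g_{k-1})=p_n\bigl(\lambda_{k-1}(u_k-1)+(u_k-1)h_{k-1}\bigr)
\le\lambda_{k-1}M_n+2^{-k},
\]
and, for $x\in K$,
\[
q_n(g_k^{-1}x-g_{k-1}^{-1}x)
=q_n\bigl(g_{k-1}^{-1}\varphi(1-e_k)(1-e_k)x\bigr)\le 2^{-k}.
\]

Since $n(k)\to\infty$, the first estimate and \eqref{slow} show that $(g_k)$
converges in $A_+$. Its limit $a$ lies in $A$ because $\lambda_k\to 0$.
The second estimate shows that $g_k^{-1}x$ converges uniformly on $K$ to a
continuous map $y$ with $q_1(y(x)-x)\le 1$. Moreover,
$y(x)\in\overline{A_+x}=\overline{Ax}$. Passing to the limit in
$x=g_k(g_k^{-1}x)$ gives $x=a\,y(x)$. The last assertion follows as in
Corollary~\ref{cor:null}.
\end{proof}

A Fr\'echet algebra $A$ is called {\em amenable} if $A_+$ is a flat Fr\'echet
$A$-bimodule. Pirkovskii \cite[Section 9]{Pir} proved that every amenable locally
$m$-convex Fr\'echet algebra has a two-sided locally b.a.i. Combining this with
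Theorem~\ref{thm:one} gives the following.

\begin{corollary}
In an amenable locally $m$-convex Fr\'echet algebra every element is a product.
\end{corollary}

\section{Automatic continuity}
\label{sect:auto}

Johnson's theorem \cite{Johnson} on multipliers extends immediately.

\begin{prop}
Let $A$ be an $F$-algebra with a left locally b.a.i. Let $Y$ be a topological
vector space and a right $A$-module such that $c\mapsto wc$ is continuous on $A$
for each $w\in Y$. Then every right $A$-module homomorphism $T\colon A\to Y$ is
continuous.
\end{prop}
\begin{proof}
Let $x_n\to 0$ in $A$. Writing $x_n=ay_n+bz_n$ as in Corollary~\ref{cor:null},
we get $T(x_n)=T(a)y_n+T(b)z_n\to 0$.
\end{proof}

A linear functional $f$ on a $*$-algebra is {\em positive} if $f(x^*x)\ge 0$ for
all $x$. The unital case of the continuity theorem is known \cite{NW}.
We recall its short proof.

\begin{lemma}[Ng, Warner]
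\label{lemma:NW}
Every positive functional $g$ on a unital $F$-algebra $B$ with continuous
involution is continuous.
\end{lemma}
\begin{proof}
Let $H$ be the closed real subspace of hermitian elements of $B$. For $h\in H$,
the number $g(h)$ is real and $g(h)^2\le g(1)g(h^2)$. So either $g=0$ or we may
assume that $g(1)=1$. Suppose that $g$ is discontinuous. Then so is $g|_H$, and
hence every $0$-neighborhood of $H$ contains an element at which $g$ equals $1$.

We choose $h_1,h_2,\ldots\in H$ with $g(h_m)=1$ and put
\[
w_{m,m}=h_m,\qquad w_{n,m}=h_n+w_{n+1,m}^2\quad (n<m).
\]
For $n<m$, the element $w_{n,m}$ depends continuously on $h_m$, and it would
equal $w_{n,m-1}$ if $h_m$ were $0$. So we can choose $h_m$ in such a way that
$\rho(w_{n,m}-w_{n,m-1})\le 2^{-m}$ for all $n<m$, where $\rho$ is an $F$-norm
on $B$. The limits $w_n=\lim_m w_{n,m}$ belong to $H$ and satisfy
$w_n=h_n+w_{n+1}^2$. Thus the real numbers $t_n=g(w_n)$ satisfy
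\[
t_n\ge 1+t_{n+1}^2\ge t_{n+1}+\tfrac34.
\]
They are all positive and yet tend to $-\infty$, which is absurd.
\end{proof}

The next theorem removes both local convexity and uniform boundedness from
Dixon's extension \cite{Dixon} of Varopoulos's theorem.

\begin{theorem}
\label{thm:positive}
Let $A$ be an $F$-algebra with continuous involution and with a one-sided
locally b.a.i. Then every positive functional $f$ on $A$ is continuous.
\end{theorem}
\begin{proof}
For each $c\in A$, the map $w\mapsto f(c^*wc)$ is a positive functional on $A_+$,
so it is continuous by Lemma~\ref{lemma:NW}. By the polarization identity
\[
4\,awb=\sum_{m=0}^3 i^m(b+i^ma^*)^*\,w\,(b+i^ma^*),
\]
the map $w\mapsto f(awb)$ is continuous for all $a,b\in A$.

Applying the involution, we see that $A$ has both a left and a right locally
b.a.i. Let $x_n\to 0$ in $A$. We apply Corollary~\ref{cor:null}\,(ii) to $(x_n)$,
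and then its right-handed version to the two resulting null sequences. This gives
\[
x_n=\sum_{j=1}^4 a_jw_{j,n}b_j
\]
with fixed $a_j,b_j\in A$ and with $w_{j,n}\to 0$ for each $j$.
Hence $f(x_n)\to 0$.
\end{proof}

\section{Flatness, excision, and Karoubi's conjecture}
\label{sect:K}

In this section, flatness and $\Tor$ have their purely algebraic meaning.
Recall the equational criterion \cite[Theorem 4.24]{Lam}. A right module $M$ over
a unital ring $R$ is flat if and only if, whenever $\sum_i x_ir_i=0$ with
$x_i\in M$ and $r_i\in R$, there are finitely many $m_j\in M$ and $s_{ji}\in R$
such that $x_i=\sum_j m_js_{ji}$ for all $i$ and $\sum_i s_{ji}r_i=0$ for all $j$.
The criterion allows sums, and this is why Theorem~\ref{thm:two} can replace
Cohen's theorem in Wodzicki's approach \cite{Wod}.

\begin{prop}
\label{prop:flat}
Let $A$ be an $F$-algebra with a left locally b.a.i. Let $R$ be a unital ring
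containing $A$ as a right ideal, and suppose that $c\mapsto cr$ is continuous on
$A$ for each $r\in R$. Then $A$ is a flat right $R$-module.
\end{prop}
\begin{proof}
Let $\sum_{i=1}^n x_ir_i=0$ with $x_i\in A$ and $r_i\in R$. Apply
Theorem~\ref{thm:two} to the point $x=(x_1,\ldots,x_n)$ of the module
$A^{\oplus n}$. We obtain $a,b\in A$ and $y,z\in\overline{Ax}$ with
$x_i=ay_i+bz_i$ for all $i$. The continuous map
$(c_1,\ldots,c_n)\mapsto\sum_i c_ir_i$ vanishes on $Ax$, and so on
$\overline{Ax}$. Thus $\sum_i y_ir_i=\sum_i z_ir_i=0$, which verifies the
criterion.
\end{proof}

For $\Lambda=\Z$ or $\Q$, let $\Lambda\ltimes A$ be the unitization of a
$\Lambda$-algebra $A$ over $\Lambda$, and consider the condition
\begin{equation}
\label{torunital}
\Tor_i^{\Lambda\ltimes A}(\Lambda,\Lambda)=0\qquad (i>0).
\end{equation}
For $\Lambda=\Z$ it is called {\em Tor-unitality}. For $\Lambda=\Q$ it says that
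the bar complex of $A$ over $\Q$ is acyclic, that is, $A$ is {\em $H$-unital}
\cite{Wod}. By a theorem of Suslin \cite{Suslin} (see also \cite{SW} and
\cite[Theorem 1]{Tamme}), a Tor-unital ring $A$ {\em satisfies excision in
algebraic $K$-theory}: the map $K_*(A)\to K_*(R,A)$ is an isomorphism for every
unital ring $R$ containing $A$ as a two-sided ideal.

\begin{theorem}
\label{thm:excision}
Every $F$-algebra with a one-sided locally b.a.i. is Tor-unital and $H$-unital.
In particular, it satisfies excision in algebraic $K$-theory.
\end{theorem}
\begin{proof}
Condition \eqref{torunital} is unchanged on passing to the opposite ring, so we
may assume that $A$ has a left locally b.a.i. Put $R=\Lambda\ltimes A$.
By Proposition~\ref{prop:flat}, the sequence $0\to A\to R\to\Lambda\to 0$ is a
flat resolution of the right $R$-module $\Lambda$. The group $A\otimes_R\Lambda$
is the quotient of $A$ by the additive subgroup generated by products, which is
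zero by Corollary~\ref{cor:null}\,(i). This proves \eqref{torunital}.
\end{proof}

We turn to Karoubi's conjecture. Let $HC_*$ denote algebraic cyclic homology
over $\Q$; it vanishes in negative degrees. Topological $K$-theory $K^\tp_*$ is
understood as in \cite{CT}, where its various definitions are shown to agree on
algebras of the form $A\Ptens\cK$. For a $C^*$-algebra $B$, we write
$B\otimes\cK$ for the $C^*$-tensor product. We need four known results.

\begin{itemize}
\item[(a)] If $0\to J\to R\to R/J\to 0$ is an extension of $\Q$-algebras and
$J$ is $H$-unital, then there is a long exact sequence
\[
\cdots\to HC_n(J)\to HC_n(R)\to HC_n(R/J)\to HC_{n-1}(J)\to\cdots
\]
(Wodzicki \cite{Wod}).
\item[(b)] If $J$ is $H$-unital, then the upper left corner embedding
$J\to M_2(J)$ induces an isomorphism on $HC_*$ (\cite[Theorem 2.2.9]{Loday}).
\item[(c)] Let $F$ be a functor from $C^*$-algebras to abelian groups which
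takes split extensions to split exact sequences. Suppose that $F$ is
{\em stable}, that is, the map $B\to B\otimes\cK$, $b\mapsto b\otimes P$, with
$P$ a rank one projection, always induces an isomorphism. Then $F$ is homotopy
invariant (Higson \cite[Theorem 3.2.2]{Higson}).
\item[(d)] For every Fr\'echet algebra $A$ and every $n\in\Z$, the algebra
$L=A\Ptens\cK$ fits into an exact sequence
\[
HC_{n-1}(L)\to K_n(L)\to K_n^\tp(L)\to HC_{n-2}(L)
\]
whose middle arrow is the comparison map (Corti\~nas and Thom
\cite[Section 6]{CT}).
\end{itemize}

The idea of combining excision with (c) comes from \cite{SW} and
\cite[Section 8.3]{CT}. The new ingredient in the following proof is
Theorem~\ref{thm:excision}.

\begin{theorem}
\label{thm:Karoubi}
Let $A$ be a Fr\'echet algebra with a one-sided locally b.a.i.
Then $HC_*(A\Ptens\cK)=0$, and the comparison map
\[
K_n(A\Ptens\cK)\to K_n^\tp(A\Ptens\cK)
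\]
is an isomorphism for all $n\in\Z$.
\end{theorem}
\begin{proof}
Define functors on the category of $C^*$-algebras by
\[
G_n(D)=HC_n(A\Ptens D),\qquad F_n(B)=G_n(B\otimes\cK).
\]
By (d), it is enough to show that $F_n=0$ for all $n$.

Each algebra $A\Ptens D$ is $H$-unital, by Lemma~\ref{lemma:tensor} (or its
right-handed version) and Theorem~\ref{thm:excision}. An extension of
$C^*$-algebras with a bounded linear section stays exact after applying
$A\Ptens(\,\cdot\,)$. By (a), it therefore gives a long exact sequence of the
groups $G_n$. In particular, each $F_n$ takes split extensions to split exact
sequences.

Let $\iota_1,\iota_2\colon D\to M_2(D)$ be the two corner embeddings.
Since $A\Ptens M_2(D)\cong M_2(A\Ptens D)$, the map $G_n(\iota_1)$ is an
isomorphism by (b). So is $G_n(\iota_2)$, because $\iota_2$ is the composition of
$\iota_1$ with an automorphism. Let $v$ be an isometry in the multiplier algebra
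of $D$, write $(\Ad v)(d)=vdv^*$, and let $\Psi=\Ad\mathrm{diag}(v,1)$ be the
corresponding endomorphism of $M_2(D)$. From $\Psi\iota_2=\iota_2$ we see that
$G_n(\Psi)$ is the identity. From $\Psi\iota_1=\iota_1\Ad v$ we then see that
$G_n(\Ad v)$ is the identity.

Now fix a unitary $\ell^2\otimes\ell^2\to\ell^2$. It identifies the map
\[
B\otimes\cK\to B\otimes\cK\otimes\cK,\qquad b\otimes T\mapsto b\otimes P\otimes T,
\]
with $\Ad(1\otimes v)$ for an isometry $v$ of $\ell^2$. Hence $F_n$ is stable,
and by (c) it is homotopy invariant.

Finally, consider the cone extension
\[
0\to C_0((0,1),B)\to C_0((0,1],B)\to B\to 0.
\]
Tensoring it with $\cK$ gives the cone extension of $B\otimes\cK$, which has the
bounded linear section $d\mapsto(t\mapsto td)$. So there is a long exact sequence
of the groups $F_n$. The middle algebra is contractible, and therefore
$F_n(B)\cong F_{n-1}(C_0((0,1),B))$ for all $B$ and $n$. Since $F_n=0$ for $n<0$,
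induction gives $F_n=0$ for all $n$.
\end{proof}

\section{A counterexample}
\label{sect:counter}

We now show that the number two in Theorem~\ref{thm:two} cannot be lowered,
even for single elements of a commutative Fr\'echet algebra. Irreducible entire
functions were used as obstructions to factorization by Rubel, Squires, and
Taylor \cite{RST}. To make such an obstruction compatible with a b.a.i., we glue
countably many copies of $\CC^2$ into a chain along complex lines.

Write $w=(s,t)$ for a point of $\CC^2$. Let $E$ be the space of entire functions
of exponential type zero, that is, of all $f\in\cO(\CC^2)$ such that
\[
\|f\|_n=\sup_{w\in\CC^2}|f(w)|\exp(-|w|/n)<\infty\qquad (n\ge 1).
\]
These norms make $E$ a Fr\'echet space containing the polynomials, and it is a
Fr\'echet algebra because $\|fg\|_n\le\|f\|_{2n}\|g\|_{2n}$. By Cauchy's
estimate, the homogeneous Taylor component of $f$ of degree $m$ has $n$th norm at
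most $2^{-m}\|f\|_{2n}$. So the polynomials are dense, and $E$ is separable.

\begin{lemma}
\label{lemma:poly}
If $f,g\in E$ and $fg$ is a nonzero polynomial, then $f$ and $g$ are polynomials.
\end{lemma}
\begin{proof}
Let $d$ be the degree of $fg$, and choose $w_0$ with $(fg)(w_0)\ne 0$.
For $v\in\CC^2$, the entire function $\zeta\mapsto f(w_0+\zeta v)$ has at most
$d$ zeros, counted with multiplicity. It is also $O(\exp(\eps|\zeta|))$ for every
$\eps>0$. By Hadamard's factorization theorem it equals
$Q(\zeta)\exp(\alpha\zeta)$ with $Q$ a polynomial of degree at most $d$, and the
growth bound forces $\alpha=0$. As $v$ was arbitrary, the homogeneous Taylor
components of $f$ at $w_0$ vanish in all degrees above $d$.
The same argument applies to $g$.
\end{proof}

Let $A(E)$ be the set of sequences $f=(f_k)_{k\ge 1}$ in $E$ such that
\[
f_k\to 0\ \text{in $E$},\qquad f_k(s,1)=f_{k+1}(s,0)\quad (s\in\CC,\ k\ge 1).
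\]
We give $A(E)$ the coordinatewise operations and the norms
$f\mapsto\sup_k\|f_k\|_n$.

\begin{lemma}
\label{lemma:chain}
$A(E)$ is a commutative, separable, semisimple Fr\'echet algebra with a
sequential b.a.i.
\end{lemma}
\begin{proof}
It is a closed subalgebra of the commutative separable Fr\'echet algebra of all
null sequences in $E$. The homomorphisms $f\mapsto f_k(w)$ into $\CC$ separate
its points, so it is semisimple. For $m\ge 1$ put
\[
e^{(m)}=(1,\ldots,1,\,1-t,\,0,0,\ldots),
\]
with $1-t$ in position $m$. These sequences belong to $A(E)$. They form a bounded
set, since only three different functions occur as coordinates. For $f\in A(E)$,
\[
f-e^{(m)}f=(0,\ldots,0,\,tf_m,\,f_{m+1},f_{m+2},\ldots),
\]
which tends to $0$ as $m\to\infty$.
\end{proof}

\begin{theorem}
\label{thm:counter}
There is a commutative, separable, semisimple Fr\'echet algebra with a sequential
b.a.i. in which some element is not a product.
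\end{theorem}
\begin{proof}
We use $A(E)$ and the polynomials
\[
x_k(s,t)=2^{-k-1}\bigl((2-t)(s-k)-t\bigr)\qquad (k\ge 1).
\]
They have degree $2$ and their coefficients tend to $0$, so $x_k\to 0$ in $E$.
Also
\[
x_k(s,0)=2^{-k}(s-k),\qquad x_k(s,1)=2^{-k-1}(s-k-1)=x_{k+1}(s,0).
\]
Thus $x=(x_k)\in A(E)$. Each $x_k$ is irreducible in $\CC[s,t]$. Indeed, up to a
scalar it is a polynomial of degree one in $s$ whose coefficients, $2-t$ and
$-k(2-t)-t$, are coprime in $\CC[t]$.

Suppose that $x=fg$ with $f,g\in A(E)$. By Lemma~\ref{lemma:poly} and
irreducibility, for each $k$ one of $f_k,g_k$ is a nonzero constant and the other
is a nonzero scalar multiple of $x_k$. We may assume that $f_1$ is a constant
$\gamma\ne 0$.

If $f_k=\gamma$, then $f_{k+1}(s,0)=\gamma$ for all $s$. The function
$x_{k+1}(s,0)$ is not constant, so $f_{k+1}$ is not a nonzero multiple of
$x_{k+1}$. Hence $f_{k+1}$ is constant, and it equals $\gamma$. By induction
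$f_k=\gamma$ for all $k$, which contradicts $f_k\to 0$.
\end{proof}

\begin{remark}
The same construction with $\cO(\CC^2)$ in place of $E$ gives a locally
$m$-convex Fr\'echet algebra with the b.a.i. $(e^{(m)})$.
By Theorem~\ref{thm:one}, all its elements are products.
Theorem~\ref{thm:Craw} does not apply to this algebra. Indeed, if the powers of
$f/r$ form a bounded set, then $|f_k|\le r$ on $\CC^2$ for all $k$.
By Liouville's theorem and the gluing condition, the $f_k$ are all equal to the
same constant, so $f=0$. Thus there is no uniformly bounded approximate identity.
\end{remark}

\begin{remark}
\label{rem:TF}
The triple factorization property of \cite{SW} implies that every element is a
product. So $A(E)$ lacks this property, although it satisfies excision by
Theorem~\ref{thm:excision}. The introduction to the preprint \cite{IK} asserts
triple factorization for all Fr\'echet algebras with a b.a.i.
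Theorem~\ref{thm:counter} shows that a further hypothesis, such as the one in
\cite[Theorem 2.9]{Ina}, is necessary for that conclusion.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AP}
Ansari-Piri, E.
{\em A class of factorable topological algebras}.
Proc. Edinburgh Math. Soc. (2) \textbf{33} (1990), 53--59.

\bibitem{Cohen}
Cohen, P. J.
{\em Factorization in group algebras}.
Duke Math. J. \textbf{26} (1959), 199--205.

\bibitem{CT}
Corti\~nas, G.; Thom, A.
{\em Comparison between algebraic and topological $K$-theory of locally convex
algebras}.
Adv. Math. \textbf{218} (2008), 266--307; arXiv:math/0607222.

\bibitem{Craw}
Craw, I. G.
{\em Factorisation in Fr\'echet algebras}.
J. London Math. Soc. \textbf{44} (1969), 607--611.

\bibitem{CFT}
Curtis, P. C.; Fig\`a-Talamanca, A.
{\em Factorization theorems for Banach algebras}.
Function Algebras, Scott, Foresman and Co., Chicago, 1966, 169--185.

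\bibitem{DM}
Dixmier, J.; Malliavin, P.
{\em Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables}.
Bull. Sci. Math. (2) \textbf{102} (1978), 305--330.

\bibitem{Dixon}
Dixon, P. G.
{\em Automatic continuity of positive functionals on topological involution
algebras}.
Bull. Austral. Math. Soc. \textbf{23} (1981), 265--281.

\bibitem{DW}
Doran, R. S.; Wichmann, J.
{\em Approximate Identities and Factorization in Banach Modules}.
Lecture Notes in Math. \textbf{768}, Springer, 1979.

\bibitem{Hewitt}
Hewitt, E.
{\em The ranges of certain convolution operators}.
Math. Scand. \textbf{15} (1964), 147--155.

\bibitem{Higson}
Higson, N.
{\em Algebraic $K$-theory of stable $C^*$-algebras}.
Adv. Math. \textbf{67} (1988), 1--140.

\bibitem{Ina}
Inassaridze, H.
{\em $K$-regularity of locally convex algebras}.
arXiv:1505.02011.

\bibitem{IK}
Inassaridze, H.; Kandelaki, T.
{\em Smooth $K$-theory of locally convex algebras}.
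arXiv:math/0603095.

\bibitem{Johnson}
Johnson, B. E.
{\em Continuity of centralisers on Banach algebras}.
J. London Math. Soc. \textbf{41} (1966), 639--640.

\bibitem{Karoubi}
Karoubi, M.
{\em $K$-th\'eorie alg\'ebrique de certaines alg\`ebres d'op\'erateurs}.
Lecture Notes in Math. \textbf{725}, Springer, 1979, 254--290.

\bibitem{Lam}
Lam, T. Y.
{\em Lectures on Modules and Rings}.
Graduate Texts in Math. \textbf{189}, Springer, 1999.

\bibitem{Loday}
Loday, J.-L.
{\em Cyclic Homology}.
Grundlehren Math. Wiss. \textbf{301}, 2nd ed., Springer, 1998.

\bibitem{NW}
Ng, S.-B.; Warner, S.
{\em Continuity of positive and multiplicative functionals}.
Duke Math. J. \textbf{39} (1972), 281--284.

\bibitem{Pir}
Pirkovskii, A. Yu.
{\em Flat cyclic Fr\'echet modules, amenable Fr\'echet algebras, and approximate
identities}.
Homology Homotopy Appl. \textbf{11} (2009), 81--114.
Numbering as in the 2006 preprint arXiv:math/0610528.

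\bibitem{RST}
Rubel, L. A.; Squires, W. A.; Taylor, B. A.
{\em Irreducibility of certain entire functions with applications to harmonic
analysis}.
Ann. of Math. (2) \textbf{108} (1978), 553--567.

\bibitem{Sinclair}
Sinclair, A. M.
{\em Continuous Semigroups in Banach Algebras}.
London Math. Soc. Lecture Note Ser. \textbf{63}, Cambridge University Press, 1982.

\bibitem{Summers}
Summers, M. K.
{\em Factorization in Fr\'echet modules}.
J. London Math. Soc. (2) \textbf{5} (1972), 243--248.

\bibitem{Suslin}
Suslin, A. A.
{\em Excision in integer algebraic $K$-theory} (Russian).
Trudy Mat. Inst. Steklov. \textbf{208} (1995), 290--317.

\bibitem{SW}
Suslin, A. A.; Wodzicki, M.
{\em Excision in algebraic $K$-theory}.
Ann. of Math. (2) \textbf{136} (1992), 51--122.

\bibitem{Tamme}
Tamme, G.
{\em Excision in algebraic $K$-theory revisited}.
Compositio Math. \textbf{154} (2018), 1801--1814; arXiv:1703.03331.

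\bibitem{Var}
Varopoulos, N. Th.
{\em Sur les formes positives d'une alg\`ebre de Banach}.
C. R. Acad. Sci. Paris \textbf{258} (1964), 2465--2467.

\bibitem{Voigt}
Voigt, J.
{\em Factorization in Fr\'echet algebras}.
J. London Math. Soc. (2) \textbf{29} (1984), 147--152.

\bibitem{Wod}
Wodzicki, M.
{\em Excision in cyclic homology and in rational algebraic $K$-theory}.
Ann. of Math. (2) \textbf{129} (1989), 591--639.

\bibitem{Wod_ECM}
Wodzicki, M.
{\em Algebraic $K$-theory and functional analysis}.
First European Congress of Mathematics, Vol.~II (Paris, 1992),
Progr. Math. \textbf{120}, Birkh\"auser, 1994, 485--496.

\end{thebibliography}
\end{document}
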